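\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\numberwithin{equation}{section}

\begin{document}
\title[Sharpness of the polynomial method]{Translation invariant equations and the sharpness of the polynomial method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The polynomial method gives a power saving for subsets of $\bbf_q[t]$ with no non-trivial solutions to a translation invariant linear equation in $s$ variables. We prove that for almost all equations its exponent is asymptotically sharp as $s\to\infty$, uniformly in $q$. Matching lower bounds were previously known for the multicoloured version of the problem; here we obtain them for a single set. We also show that all three variable equations whose coefficients have non-constant ratio share one exponent, and we treat equations of higher genus.
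\end{abstract}
\maketitle

\section{Introduction}
Let $q$ be a power of a prime $p$, let $s\geq 3$, and consider an equation
\begin{equation}\label{main}
c_1x_1+\cdots+c_sx_s=0
\end{equation}
whose coefficients are non-zero elements of $\bbf_q[t]$ with sum zero. As in Ruzsa \cite{ruzsa}, a solution is \emph{trivial} if, for each value, the coefficients of the variables taking that value sum to zero. The \emph{genus} is the largest number of zero-sum classes into which the coefficients can be split. In genus one the trivial solutions are just the constant ones. Write $G_N$ for the set of polynomials of degree less than $N$, and $r_{\bc}(N)$ for the maximum size of a subset of $G_N$ in which \eqref{main} has only trivial solutions. Our subject is the order of growth of $r_\bc(N)$.

Liu and Spencer \cite{liuspencer} proved that $r_\bc(N)\ll q^N/N^{s-2}$ when the coefficients are constants. Bloom \cite{bloom} obtained the same bound for arbitrary coefficients, up to a power of $\log N$. Both bounds were superseded by the polynomial method of Croot, Lev and Pach \cite{clp} and Ellenberg and Gijswijt \cite{eg}, which Tao \cite{tao} recast in terms of slice rank and Bienvenu \cite{bienvenu} applied in $\bbf_q[t]$. To state its conclusion, put
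\[\Gamma=\min_{0<z\leq1}\frac{1+z+\cdots+z^{p-1}}{z^{(p-1)/s}}\qquad\text{and}\qquad\gamma=\gamma(p,s)=\frac{\log\Gamma}{\log p}.\]
For an equation of genus one the limit
\[\theta(\bc)=\lim_{N\to\infty}\frac{\log r_\bc(N)}{\log\abs{G_N}}\]
exists, and the polynomial method shows that $\theta(\bc)\leq\gamma$.

Is this the truth? The same upper bound holds for multicoloured sum-free sets, in which each variable has its own set and the permitted solutions form an arbitrary matching. For that problem it is sharp. This was proved for $s=3$ by Kleinberg, Sawin and Speyer \cite{kss}, with a lemma of Norin \cite{norin} and Pebody \cite{pebody}, and for all $s$ by Lov\'asz and Sauermann \cite{ls}. These constructions choose their matching at random. For a single set the matching is prescribed, since it consists of the tuples $(c_1x,\ldots,c_sx)$, and much less is known. The greedy algorithm gives $\theta(\bc)\geq1/(s-1)$, as in \cite{ruzsa}. Hametner and Solymosi \cite{hs} improved the greedy exponent slightly for integer coefficients, and Hametner and Tyrrell \cite{ht} showed that for constant coefficients no product construction is optimal. We know of no earlier construction that approaches $\gamma$ for a typical equation in many variables.

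Say that \eqref{main} is \emph{$D$-generic}, where $D\geq 1$, if no non-zero homogeneous polynomial of degree $D$ over $\bbf_p$ vanishes at $(c_1,\ldots,c_{s-1})$. Such an equation has genus one. An example is given by $c_i=t^{(D+1)^i}$ for $i<s$. Our main result is that for generic equations the polynomial method is asymptotically sharp.

\begin{theorem}\label{thm1}
Let $s\geq3$, and suppose that \eqref{main} is $D$-generic for some $D\geq s^2\log p$. Then
\[0\leq\gamma-\theta(\bc)\ll\frac{\log\log s}{\log s}\,\min\left(\gamma,\frac1{\log p}\right),\]
where the implied constant is absolute.
\end{theorem}

Thus each of the three ratios
\[\frac{\theta(\bc)}{\gamma},\qquad\frac{1-\theta(\bc)}{1-\gamma},\qquad\frac{p^{\theta(\bc)}}{\Gamma}\]
tends to $1$ as $s\to\infty$, uniformly in $q$. (For the second, take $z=e^{-1/(p-1)}$ to see that $\Gamma\leq e^{1/3}(1+e^{-1})p/2<0.96p$.)

Almost all equations are generic. Indeed, by the Schwartz--Zippel lemma, if $c_1,\ldots,c_{s-1}$ are independent uniformly random polynomials of degree at most $\ell$, then $D$-genericity fails with probability at most $Dp^{\binom{D+s-2}{D}}q^{-\ell-1}$. In fixed characteristic we obtain the following answer to the question of how $r_\bc(N)$ depends on $s$.

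\begin{corollary}\label{cor}
Fix $p$ and $s$. All but a proportion $O_{p,s}(q^{-\ell-1})$ of the translation invariant equations in $s$ variables with coefficients of degree at most $\ell$ satisfy
\[\theta(\bc)=\left(1+O_p\left(\frac{\log\log s}{\log s}\right)\right)\frac{p-1}{\log p}\cdot\frac{\log s}{s}.\]
\end{corollary}

The case $\ell=0$ is allowed. Hence the corollary also covers almost all equations with constant coefficients in $\bbf_q^N$, when $q$ is a large power of $p$.

In three variables the genericity hypothesis reduces to a simple condition, and the exponent does not depend on the equation.

\begin{theorem}\label{thm2}
There is a number $\Theta_3$, depending only on $p$, such that every equation \eqref{main} with $s=3$ has $\theta(\bc)\leq\Theta_3$, with equality whenever $c_1/c_2\notin\bbf_q$. It satisfies
\[p^{\Theta_3}\geq\frac{1}{2\sin(\pi/(4p+2))}>\frac{2p}{\pi}.\]
\end{theorem}

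For large $p$ this places the growth rate between $0.6366p$ and $\Gamma\approx0.8414p$ (see \cite{bccgnsu} for the latter constant). For $p=3$ the lower bound is $2.2469\ldots$. For three term progressions, a constant coefficient equation to which our lower bound does not apply, recent constructions give $0.5549p$ (see \cite{ehps,er}) and $2.2304$ when $p=3$ (see \cite{lu}).

Genericity makes sense in any genus, and is defined in general in Section \ref{prelim}. Over the integers Ruzsa asked whether an equation of genus $m$ always has exponent $1/m$. For generic equations over $\bbf_q[t]$ this is the right answer in the limit of large characteristic. In fixed characteristic, by contrast, the genus of a long equation hardly matters.

\begin{theorem}\label{thm3}
Let $\cP$ be a partition of $\{1,\ldots,s\}$ into $m$ blocks of size at least two, and suppose that \eqref{main} is $D$-generic of type $\cP$ for some $D\geq s^2\log p$. Then
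\begin{enumerate}
\item $1-O(\log s/\log p)\leq m\theta(\bc)\leq1$, and
\item if $p$ is fixed, $s\to\infty$ and $m=s^{o(1)}$ then $\theta(\bc)\sim\frac{p-1}{\log p}\cdot\frac{\log s}{s}$.
\end{enumerate}
\end{theorem}

We do not determine $\theta(\bc)$ exactly for any equation of genus one. Nor do we narrow the gap in the integers between the construction of Behrend \cite{behrend} and the upper bounds of Kelley and Meka \cite{km} and Raghavan \cite{raghavan}.

The proof has two parts. The first is a transference principle: a generic equation is almost as easy to avoid as any equation whose coefficients are commuting matrices. This leaves us free to design a convenient equation, and we choose
\begin{equation}\label{chain}
x_1+tx_2+\cdots+t^{k-1}x_k=(1+t+\cdots+t^{k-1})x_{s},\qquad k=s-1.
\end{equation}
The second part is a construction for \eqref{chain}. We lift the equation to $\bbz[t]$, where it becomes a convex combination at every positive real value of $t$, so that Behrend's argument applies. The lifting requires only that any $k$ consecutive digits sum to less than $p$. For large $k$ this condition costs little more than a bound on the average digit, which is the condition that defines $\Gamma$.

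Several ingredients are borrowed. Excluding carries by fixing the sum of the digits is the starting point of \cite{kss} and \cite{ls}. Fixing the frequencies of letters goes back to Salem and Spencer \cite{ss}; in its modern form it is the method of combinatorial degenerations \cite{cftz,hs}. The transference principle uses the digit by digit argument of \cite{ruzsa}, where Ruzsa also obtains large sets for some non-convex equations by reducing them to convex ones modulo an integer.

Section \ref{prelim} fixes notation and proves the upper bounds. Sections \ref{transfer} and \ref{behrendsec} supply the two parts just described. In Section \ref{count} we combine them to prove Theorems \ref{thm1} and \ref{thm2}, and Section \ref{genus} contains the proof of Theorem \ref{thm3}.

\section{Notation and preliminaries}\label{prelim}
Vector spaces and dimensions are always over $\bbf_p$, logarithms are natural, and $\ell=\max\deg c_i$. Implied constants are absolute unless a subscript says otherwise.

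Let $\cP$ be a partition of $\{1,\ldots,s\}$ into $m$ blocks, each of size at least two. We fix a representative of each block, and write $i^*$ for the representative of the block containing $i$. The equation \eqref{main} has \emph{type} $\cP$ if the sets $J$ with $\sum_{i\in J}c_i=0$ are exactly the unions of blocks. In that case it has genus $m$, and a solution is trivial precisely when it is constant on each block.

Let $R$ be the quotient of $\bbf_p[X_1,\ldots,X_s]$ by the relations $\sum_{i\in P}X_i=0$ for $P\in\cP$. It is a polynomial ring in the $r=s-m$ variables $X_i$ with $i\neq i^*$. We call \eqref{main} \emph{$D$-generic of type $\cP$} if its coefficients sum to zero on each block and $F(\bc)\neq0$ for every non-zero homogeneous $F\in R$ of degree $D$. Multiplying by powers of $X_1$ shows that the same holds in all lower degrees. In particular, by considering degree one, such an equation does have type $\cP$. When there is one block this is the definition given in the introduction. As there, almost all equations of a given type are generic.

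A \emph{system} of type $\cP$ is a non-zero finite-dimensional vector space $V$ together with commuting linear maps $T_1,\ldots,T_s$ from $V$ to itself which sum to zero on each block. A non-empty set $A\subset V$ is \emph{free} if every solution in $A$ of $T_1x_1+\cdots+T_sx_s=0$ is constant on each block. If $A$ is free in $V$ then $A^h$ is free in $V^h$. We define
\[\Theta(\cP)=\sup\frac{\log\abs{A}}{\log\abs{V}},\]
the supremum being over all free sets in all systems of type $\cP$. We write $\Theta_s$ for $\Theta(\cP)$ when $\cP$ has a single block. These numbers depend on $p$ but not on $q$.

\begin{lemma}\label{limit}
If \eqref{main} has type $\cP$ then the limit $\theta(\bc)$ exists, and $\theta(\bc)\leq\min(\Theta(\cP),1/m)$.
\end{lemma}
\begin{proof}
If $A_1\subset G_{N_1}$ and $A_2\subset G_{N_2}$ have only trivial solutions then so does $A_1+t^{N_1+\ell}A_2$. Hence $\log r_\bc(n-\ell)$ is superadditive for $n>\ell$, and the limit exists by Fekete's lemma.

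Suppose that $A\subset G_N$ has only trivial solutions. Then $A$ is free in the system $\bbf_q[t]/(t^{N+\ell})$, where $T_i$ is multiplication by $c_i$, and so $\theta(\bc)\leq\Theta(\cP)$. For the other bound we use Ruzsa's argument. Let $i_1,\ldots,i_m$ be the representatives. Give the variable $x_{i_b}$ the value $a_b\in A$, and give the other variables of its block the value $a_b'\in A$. The equation becomes $\sum_b c_{i_b}(a_b-a'_b)=0$. It follows that the sums $\sum_b c_{i_b}a_b$ are distinct, whence $\abs{A}^m\leq q^{N+\ell}$.
\end{proof}

The next lemma is the slice rank bound. We give the proof because we need it in every genus. The use of an ordering is due to Sawin and Tao \cite{sawintao}.

\begin{lemma}\label{upper}
For every $\cP$ we have $\Theta(\cP)\leq\gamma(p,s)$.
\end{lemma}
\begin{proof}
Let $A$ be free in $V=\bbf_p^n$. Let $\mathcal{M}$ be the set of monomials in $n$ variables with all exponents at most $p-1$ and total degree at most $(p-1)n/s$. For $0<z\leq1$ we have $\abs{\mathcal M}z^{(p-1)n/s}\leq(1+\cdots+z^{p-1})^n$, so $\abs{\mathcal M}\leq\Gamma^n$. The indicator function of $y_1+\cdots+y_s=0$ on $V^s$ is
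\[\prod_{j=1}^n\left(1-(y_{1,j}+\cdots+y_{s,j})^{p-1}\right).\]
Each monomial in its expansion has the form $\mu_1(y_1)\cdots\mu_s(y_s)$ with at least one $\mu_i\in\mathcal M$. Let $U_i$ be the space of functions $v:A\to\bbf_p$ such that $\sum_{x\in A}v(x)\mu(T_ix)=0$ for all $\mu\in\mathcal M$. Then for any $v_i\in U_i$,
\begin{equation}\label{vanish}
0=\sum_{\substack{x_1,\ldots,x_s\in A\\ \sum T_ix_i=0}}\ \prod_{i=1}^sv_i(x_i)=\prod_{P\in\cP}\ \sum_{x\in A}\ \prod_{i\in P}v_i(x),
\end{equation}
where the second equality holds because $A$ is free.

Order $A$ arbitrarily. Define the pivot of a non-zero $v\in U_i$ to be the last point of its support if $i=i^*$, and the first point otherwise. By Gaussian elimination, exactly $\dim U_i\geq\abs A-\Gamma^n$ points are pivots of elements of $U_i$. If $\abs{A}>s\Gamma^n$ we may therefore choose $v_1,\ldots,v_s$ with a common pivot $a$. Each block has at least two elements, so only $x=a$ contributes to each inner sum on the right of \eqref{vanish}. That side then equals $\prod_iv_i(a)\neq0$, a contradiction. Thus $\abs A\leq s\Gamma^n$. Applying this to $A^h$ and letting $h\to\infty$ removes the factor $s$.
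\end{proof}

\section{A transference principle}\label{transfer}
In this section we move a free set from an arbitrary system to a generic equation. We pass through the universal equation $\sum X_ix_i=0$ over $R$. Write $R_{<D}$ and $R_{\leq D}$ for the spaces of polynomials in $R$ of degree less than $D$ and at most $D$, and put
\[u=\dim R_{<D}=\binom{D-1+r}{r},\qquad w=\dim R_{\leq D}=\binom{D+r}{r},\]
so that $u/w=D/(D+r)$. We regard elements of $R\otimes V$ as polynomials with coefficients in $V$.

The first step rests on the fact that the substitution $X\mapsto X+T$ is invertible and does not raise degrees.

\begin{lemma}\label{shift}
If $A$ is free in a system $V$ of type $\cP$ then there is a set $B\subset R_{<D}\otimes V$ of size $\abs A^u$ in which every solution of $\sum X_ix_i=0$ is constant on each block.
\end{lemma}
\begin{proof}
The operators $X_i+T_i$ on $R\otimes V$ commute and sum to zero on each block. They can therefore be substituted into any $F\in R$, and we may define a linear map $\Phi$ on $R\otimes V$ by
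\[\Phi(F\otimes v)=F(X_1+T_1,\ldots,X_s+T_s)(1\otimes v).\]
It satisfies $\Phi(X_ix)=(X_i+T_i)\Phi(x)$ for all $i$ and $x$. For $x\neq0$ the polynomial $\Phi(x)-x$ has smaller degree than $x$, so $\Phi$ is a bijection of $R_{<D}\otimes V$. Let $B$ be the set of $x\in R_{<D}\otimes V$ such that all $u$ coefficients of $\Phi(x)$ lie in $A$. Then $\abs B=\abs A^u$.

Suppose that $\sum X_ix_i=0$ with $x_i\in B$. Put $y_i=\Phi(x_i)$ and $z_i=y_i-y_{i^*}$. Applying $\Phi$ and using the vanishing of the block sums gives
\[\sum_{i=1}^s(X_i+T_i)z_i=0.\]
Suppose that the $z_i$ are not all zero, and let $\mu$ be a monomial of least degree among those which occur in some $z_i$. Write $[\mu]y$ for the coefficient of $\mu$ in $y$. Every monomial of $X_iz_i$ has larger degree than $\mu$, so $\sum T_i[\mu]z_i=0$, and hence $\sum T_i[\mu]y_i=0$. Since $\deg\mu<D$, the vectors $[\mu]y_i$ belong to the free set $A$, and so they are constant on each block. This says that $[\mu]z_i=0$ for all $i$, contrary to the choice of $\mu$. Therefore every $z_i$ vanishes, and $x_i=x_{i^*}$ for all $i$.
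\end{proof}

The second step packs a finite field almost perfectly with independent copies of a given subspace. The proof is a greedy count of Gilbert--Varshamov type.

\begin{lemma}\label{pack}
Let $L$ be a finite field of characteristic $p$, and let $W$ be a subspace of $L$. If $M\dim W\leq\dim L$ then there are non-zero $g_1,\ldots,g_M\in L$ such that the sum $Wg_1+\cdots+Wg_M$ is direct.
\end{lemma}
\begin{proof}
Suppose that $g_1,\ldots,g_j$ have been chosen, with $0\leq j<M$, and let $Y=Wg_1+\cdots+Wg_j$. If $Wg\cap Y\neq\{0\}$ then $g$ is the quotient of a non-zero element of $Y$ by a non-zero element of $W$. Since $\abs W\abs Y\leq\abs L$, the number of such quotients is at most $(\abs W-1)(\abs Y-1)<\abs L-1$. Any other non-zero element will serve as $g_{j+1}$.
\end{proof}

\begin{theorem}\label{transthm}
If \eqref{main} is $D$-generic of type $\cP$ then
\[\frac{D}{D+r}\,\Theta(\cP)\leq\theta(\bc)\leq\Theta(\cP).\]
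\end{theorem}
\begin{proof}
The upper bound is part of Lemma \ref{limit}. For the lower bound, let $A$ be free in a system $V$ of dimension $n$. Let $N$ be large, take an irreducible $f\in\bbf_q[t]$ of degree $N$, and let $L=\bbf_q[t]/(f)$.

If $F\in R$ is non-zero and homogeneous of degree at most $D$ then $F(\bc)$ is a non-zero polynomial of degree at most $D\ell<N$, so it remains non-zero in $L$. It follows that for every non-zero $F\in R_{\leq D}$, homogeneous or not, $F(\lambda\bc)$ is a non-zero polynomial in $\lambda$ over $L$ of degree at most $D$. Once $\abs L>Dp^w$ we can therefore fix $\lambda\in L$ such that $F\mapsto F(\lambda\bc)$ is injective on $R_{\leq D}$. Let $W\subset L$ be the image, which has dimension $w$.

Put $h=\lfloor(\dim L)/(nw)\rfloor$ and $M=nh$, and let $g_1,\ldots,g_M$ be given by Lemma \ref{pack}. Choose a basis of $V^h$, which identifies $R\otimes V^h$ with $R^M$, and define $\psi:R^M\to L$ by
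\[\psi(F_1,\ldots,F_M)=\sum_{j=1}^MF_j(\lambda\bc)g_j.\]
This linear map is injective on $(R_{\leq D})^M$ and satisfies $\psi(X_ix)=\lambda c_i\psi(x)$.

Apply Lemma \ref{shift} to $A^h$ to obtain $B\subset(R_{<D})^M$ of size $\abs A^{hu}$. Suppose that $x_i\in B$ and $\sum c_i\psi(x_i)=0$. Then $\psi$ vanishes at $\sum X_ix_i$, which lies in $(R_{\leq D})^M$. Hence $\sum X_ix_i=0$, and the $x_i$ are constant on each block. Thus the representatives in $G_N$ of the elements of $\psi(B)$ form a set with only trivial solutions to \eqref{main}, and $r_\bc(N)\geq\abs A^{hu}$. Since $\abs L=\abs{G_N}$, letting $N\to\infty$ gives
\[\theta(\bc)\geq\frac uw\cdot\frac{\log\abs A}{\log\abs V}.\]
Taking the supremum over $A$ and $V$ completes the proof.
\end{proof}

\section{The method of Behrend}\label{behrendsec}
We now construct free sets for \eqref{chain}. Let $k=s-1$ and $\sigma=1+t+\cdots+t^{k-1}\in\bbz[t]$. Let $\Sigma_n$ be the set of $x\in\bbz[t]$ of degree less than $n$, with non-negative coefficients, such that every coefficient of $\sigma x$ is at most $p-1$. Equivalently, any $k$ consecutive coefficients of $x$ sum to at most $p-1$. In particular, reduction modulo $p$ is injective on $\Sigma_n$.

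\begin{theorem}\label{behrendthm}
For every $n\geq1$ we have
\[\Theta_s\log p\geq\frac{\log\abs{\Sigma_n}}{n+k-1}.\]
\end{theorem}
\begin{proof}
Let $h$ be a large multiple of $\abs{\Sigma_n}$, and let $A$ be the set of words in $\Sigma_n^h$ in which every letter of $\Sigma_n$ appears equally often. By Stirling's formula $\log\abs A=(1-o(1))h\log\abs{\Sigma_n}$ as $h\to\infty$. Let $V=(\bbf_p[t]/(t^{n+k-1}))^h$. Take $T_j$ to be multiplication by $t^{j-1}$ for $1\leq j\leq k$, and $T_s$ to be multiplication by $-\sigma$. It suffices to prove that the reduction of $A$ is free in this system.

Suppose that the reductions of $x_1,\ldots,x_s\in A$ form a solution, and write $x_{j,a}\in\Sigma_n$ for the $a$th letter of $x_j$. For each $a$ the integer polynomials
\[\sum_{j=1}^kt^{j-1}x_{j,a}\qquad\text{and}\qquad\sigma x_{s,a}\]
have degree less than $n+k-1$, so they are congruent modulo $p$. The coefficients of the first are non-negative, and those of the second lie in $\{0,\ldots,p-1\}$. Therefore the difference
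\[E_a=\sum_{j=1}^kt^{j-1}x_{j,a}-\sigma x_{s,a}\]
has non-negative coefficients. All words of $A$ contain the same letters with the same multiplicities, so $\sum_ax_{j,a}(1)$ does not depend on $j$. Hence $\sum_aE_a(1)=0$, and it follows that $E_a=0$ in $\bbz[t]$ for every $a$.

Now let $\tau$ be any positive real number. Expanding the squares and using $E_a(\tau)=0$, we find that
\[\sum_{j=1}^k\tau^{j-1}\big(x_{j,a}(\tau)-x_{s,a}(\tau)\big)^2=\sum_{j=1}^k\tau^{j-1}\big(x_{j,a}(\tau)^2-x_{s,a}(\tau)^2\big).\]
The sum of the right hand side over $a$ is zero, because $\sum_ax_{j,a}(\tau)^2$ does not depend on $j$. Each term on the left is non-negative, and so $x_{j,a}(\tau)=x_{s,a}(\tau)$ for all $j$ and $a$. As $\tau>0$ was arbitrary, $x_1=\cdots=x_s$.
\end{proof}

\section{Counting digit sequences}\label{count}
To compare Theorem \ref{behrendthm} with $\Gamma$ we need a lower bound for $\abs{\Sigma_n}$. We place the non-zero digits in evenly spaced groups and bound the sum in each group.

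\begin{lemma}\label{groups}
Let $a,b,d,g$ be positive integers with $g\leq b$, $ad\leq p-1$ and $db\geq k+g-1$. Then
\[\Theta_s\log p\geq\frac1b\log\binom{a+g}{a}.\]
\end{lemma}
\begin{proof}
Let $n$ be a multiple of $b$. Consider sequences of non-negative integers supported on the intervals $[jb,jb+g)$, for $0\leq j<n/b$, whose sum on each interval is at most $a$. There are $\binom{a+g}{a}^{n/b}$ of them. A run of consecutive integers which meets $d+1$ of these intervals has at least $db-g+2>k$ elements. Thus any $k$ consecutive terms sum to at most $ad\leq p-1$, and all these sequences give elements of $\Sigma_n$. Now apply Theorem \ref{behrendthm} and let $n\to\infty$.
\end{proof}

We note two crude bounds. The first comes from allowing each digit to range from $0$ to $\lfloor(p-1)/k\rfloor$ in Theorem \ref{behrendthm}, and the second from taking $a=d=g=1$ and $b=k$ in Lemma \ref{groups}:
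\begin{equation}\label{crude}
\Theta_s\log p\geq\log\frac{p}{s-1}\qquad\text{and}\qquad\Theta_s\log p\geq\frac{\log2}{s-1}.
\end{equation}

\begin{theorem}\label{sharp}
Let $s\geq3$ and $\delta=\log\log s/\log s$. Then
\[0\leq\log\Gamma-\Theta_s\log p\ll\delta\min(1,\log\Gamma).\]
\end{theorem}
\begin{proof}
The first inequality is Lemma \ref{upper}. Since $\Gamma\leq p$, the difference is at most $\min(\log k,\log\Gamma)$ by \eqref{crude}. We may therefore assume that $s$ exceeds a large absolute constant. Let $x=(p-1)/s$, and define
\[H(y)=\log(1+y)+y\log(1+1/y)\qquad(y>0).\]
This function is increasing, with $H'(y)=\log(1+1/y)$, and
\begin{equation}\label{H}
yH'(y)\leq\min(1,H(y))\qquad\text{and}\qquad\min(1,y)\ll H(y).
\end{equation}
In the definition of $\Gamma$, take $z=x/(1+x)$ and bound the numerator by $1/(1-z)$. This gives $\log\Gamma\leq H(x)$. It is enough to prove that
\begin{equation}\label{goal}
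\Theta_s\log p\geq H(x)-O\big(\delta\min(1,H(x))\big),
\end{equation}
since for large $s$ this also gives $H(x)\leq2\Theta_s\log p\leq2\log\Gamma$. Put $K=\lceil\log s\rceil$, so that $(\log K)/K\ll\delta$.

Suppose first that $p-1\leq K^2$. The hypotheses of Lemma \ref{groups} hold with
\[a=1,\qquad d=p-1,\qquad g=\lfloor s/K^2\rfloor,\qquad b=\lceil(s+g)/(p-1)\rceil.\]
Here $b=(1+O(K^{-2}))/x$ and $g+1\geq s/K^2$. Also $1/s\leq x\leq1$, so that $H(x)\leq x(\log s+2)\leq1$. Hence
\begin{equation}\label{smallp}
(1-O(\delta))\,x\log s\leq\frac{\log(g+1)}{b}\leq\Theta_s\log p\leq\log\Gamma\leq H(x)\leq x(\log s+2),
\end{equation}
and \eqref{goal} follows.

Suppose next that $p-1>K^2$. This time the hypotheses hold with
\[a=\lfloor(p-1)/K\rfloor,\qquad d=K,\qquad g=b=\lceil s/(K-1)\rceil.\]
Put $y=a/b$ and $\nu=\min(a,b)$. Then $\nu\geq K$ and $(1-O(1/K))x\leq y\leq x$. By Stirling's formula,
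\[\log\binom{a+b}{a}=bH(y)-\tfrac12\log\nu+O(1).\]
Since $1/b=\min(1,y)/\nu$, Lemma \ref{groups} gives
\[\Theta_s\log p\geq H(y)-O\left(\frac{\log\nu}{\nu}\min(1,y)\right)\geq H(y)-O\big(\delta\min(1,H(x))\big),\]
where we used the second part of \eqref{H}. By the first part,
\[H(x)-H(y)\leq\log(x/y)\min(1,H(x))\ll K^{-1}\min(1,H(x)).\]
This proves \eqref{goal} in the remaining case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} and Corollary \ref{cor}]
Theorem \ref{transthm} and Lemma \ref{upper} give
\[0\leq\Theta_s-\theta(\bc)\leq\frac sD\,\Theta_s\leq\frac{\gamma}{s\log p}\ll\frac1s\min\left(\gamma,\frac1{\log p}\right).\]
Adding the bound for $\gamma-\Theta_s$ given by Theorem \ref{sharp} proves Theorem \ref{thm1}. For the corollary take $D=\lceil s^2\log p\rceil$ and recall the bound from the introduction on the proportion of equations which are not $D$-generic. When $s$ is large in terms of $p$, the estimate \eqref{smallp} gives the required value of $\gamma$. For the remaining $s$ the claim is trivial.
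\end{proof}

The bound of Theorem \ref{thm1} also holds for the equation \eqref{chain} itself, which for $s\geq4$ is far from generic. To see this, write $G_N$ as a direct sum of copies of the polynomials over $\bbf_p$ of degree less than $N$. The letters of the words in the proof of Theorem \ref{behrendthm} can then be placed in disjoint ranges of $n+k-1$ consecutive degrees.

\begin{proof}[Proof of Theorem \ref{thm2}]
Every equation with $s=3$ has genus one, so $\theta(\bc)\leq\Theta_3$ by Lemma \ref{limit}. If $c_1/c_2\notin\bbf_q$ then $c_1/c_2$ is transcendental over $\bbf_p$. The equation is then $D$-generic for every $D$, and Theorem \ref{transthm} gives equality.

For $k=2$, the size of $\Sigma_n$ is the sum of the entries of $Q^{n-1}$, where $Q$ is the symmetric matrix, indexed by $0\leq i,j\leq p-1$, with $Q_{ij}=1$ if $i+j\leq p-1$ and $Q_{ij}=0$ otherwise. Let $\phi=\pi/(4p+2)$ and $v_i=\cos((2i+1)\phi)>0$. Then
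\[(Qv)_i=\sum_{j=0}^{p-1-i}\cos((2j+1)\phi)=\frac{\sin(2(p-i)\phi)}{2\sin\phi}=\frac{v_i}{2\sin\phi}.\]
The sum of the entries of a non-negative matrix is at least its spectral radius, so $\abs{\Sigma_n}\geq(2\sin\phi)^{1-n}$. The result follows from Theorem \ref{behrendthm} on letting $n\to\infty$.
\end{proof}

\section{The case of higher genus}\label{genus}
When there are several blocks we give each its own coordinates. We allow blocks of size two, for which $\Theta_2=1$, as one sees by taking $A=V=\bbf_p$ and $T_1=-T_2=1$. Thus \eqref{crude} holds for $s=2$ as well.

\begin{lemma}\label{sum}
If the blocks of $\cP$ have sizes $s_1,\ldots,s_m$ then
\[\frac1{\Theta(\cP)}\leq\frac1{\Theta_{s_1}}+\cdots+\frac1{\Theta_{s_m}}.\]
\end{lemma}
\begin{proof}
For each $b$, take a one-block system $V_b$ whose maps are indexed by the $b$th block of $\cP$, and a free set $A_b\subset V_b$ with $\abs{A_b}\geq2$. Let $M$ be large, put $h_b=\lceil\log M/\log\abs{A_b}\rceil$, and choose injections $\varphi_b:\{1,\ldots,M\}\to A_b^{h_b}$. Let $V=\bigoplus_bV_b^{h_b}$. For $i$ in the $b$th block, extend $T_i$ from $V_b^{h_b}$ to $V$ by letting it vanish on the other summands. This is a system of type $\cP$. Let
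\[A=\{(\varphi_1(j),\ldots,\varphi_m(j)):1\leq j\leq M\}.\]
Given a solution in $A$, the $b$th component of the equation shows that the variables in the $b$th block have equal $b$th components. They are therefore equal, since $\varphi_b$ is injective. So $A$ is free, and as $M\to\infty$ we have
\[\frac{\log\abs V}{\log\abs A}\to\sum_{b=1}^m\frac{\log\abs{V_b}}{\log\abs{A_b}}.\]
It remains to take the infimum over each $A_b$ and $V_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Theorem \ref{transthm} we have $\theta(\bc)\geq(1-1/(s\log p))\Theta(\cP)$.

The upper bound in (1) is in Lemma \ref{limit}. For the lower bound we may assume that $p>s$. Then \eqref{crude} gives $\Theta_{s_b}\geq1-\log s/\log p$ for each $b$, and Lemma \ref{sum} gives $m\Theta(\cP)\geq1-\log s/\log p$, as required.

For (2), write $\kappa=(p-1)/\log p$. Lemmas \ref{limit} and \ref{upper}, together with \eqref{smallp}, give $\theta(\bc)\leq(1+o(1))\kappa(\log s)/s$. For the lower bound fix $0<\epsilon<1$. By \eqref{crude}, the blocks with $s_b\leq s^{1-\epsilon}$ contribute $O_p(ms^{1-\epsilon})=o(s/\log s)$ to the sum in Lemma \ref{sum}. By \eqref{smallp}, each remaining block contributes at most $(1+o(1))s_b/(\kappa(1-\epsilon)\log s)$. Hence
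\[\frac{1}{\Theta(\cP)}\leq\frac{(1+o(1))s}{\kappa(1-\epsilon)\log s},\]
and the result follows because $\epsilon$ was arbitrary.
\end{proof}

\begin{thebibliography}{99}
\bibitem{behrend} F.~A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946), 331--332.

\bibitem{bienvenu} P.-Y. Bienvenu, \emph{Polynomial equations in $\bbf_q[t]$}, arXiv:1701.07196.

\bibitem{bccgnsu} J.~Blasiak, T.~Church, H.~Cohn, J.~A. Grochow, E.~Naslund, W.~F. Sawin and C.~Umans, \emph{On cap sets and the group-theoretic approach to matrix multiplication}, Discrete Anal. 2017:3.

\bibitem{bloom} T.~F. Bloom, \emph{Translation invariant equations and the method of Sanders}, arXiv:1107.1110.

\bibitem{cftz} M.~Christandl, O.~Fawzi, H.~Ta and J.~Zuiddam, \emph{Larger corner-free sets from combinatorial degenerations}, ITCS 2022, 48:1--48:20.

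\bibitem{clp} E.~Croot, V.~F. Lev and P.~P. Pach, \emph{Progression-free sets in $\bbz_4^n$ are exponentially small}, Ann. of Math. \textbf{185} (2017), 331--337.

\bibitem{eg} J.~S. Ellenberg and D.~Gijswijt, \emph{On large subsets of $\bbf_q^n$ with no three-term arithmetic progression}, Ann. of Math. \textbf{185} (2017), 339--343.

\bibitem{ehps} C.~Elsholtz, Z.~Hunter, L.~Proske and L.~Sauermann, \emph{Improving Behrend's construction: sets without arithmetic progressions in integers and over finite fields}, arXiv:2406.12290.

\bibitem{er} C.~Elsholtz and A.~Roth, \emph{A tower of reducible sets and new lower bounds for three-term progression-free sets in $\bbf_p^n$ and in the integers}, arXiv:2611.40206.

\bibitem{hs} P.~Hametner and J.~Solymosi, \emph{Large solution-free sets via combinatorial degenerations}, arXiv:2609.13972.

\bibitem{ht} P.~Hametner and F.~Tyrrell, \emph{Beating product constructions for linear equations over finite fields}, arXiv:2606.12194.

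\bibitem{km} Z.~Kelley and R.~Meka, \emph{Strong bounds for 3-progressions}, FOCS 2023, 933--973.

\bibitem{kss} R.~Kleinberg, W.~Sawin and D.~E. Speyer, \emph{The growth rate of tri-colored sum-free sets}, Discrete Anal. 2018:12.

\bibitem{liuspencer} Y.-R. Liu and C.~V. Spencer, \emph{A generalization of Roth's theorem in function fields}, Int. J. Number Theory \textbf{5} (2009), 1149--1154.

\bibitem{ls} L.~M. Lov\'asz and L.~Sauermann, \emph{A lower bound for the $k$-multicolored sum-free problem in $\bbz_m^n$}, Proc. London Math. Soc. \textbf{119} (2019), 55--103.

\bibitem{lu} Z.~Lu, \emph{A constructive lower bound for the growth constant of ternary cap sets}, arXiv:2611.30110.

\bibitem{norin} S.~Norin, \emph{A distribution on triples with maximum entropy marginal}, Forum Math. Sigma \textbf{7} (2019).

\bibitem{pebody} L.~Pebody, \emph{Proof of a conjecture of Kleinberg--Sawin--Speyer}, Discrete Anal. 2018:13.

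\bibitem{raghavan} R.~Raghavan, \emph{Improved bounds for 3-progressions}, arXiv:2603.27045.

\bibitem{ruzsa} I.~Z. Ruzsa, \emph{Solving a linear equation in a set of integers I}, Acta Arith. \textbf{65} (1993), 259--282.

\bibitem{ss} R.~Salem and D.~C. Spencer, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{28} (1942), 561--563.

\bibitem{sawintao} W.~Sawin and T.~Tao, \emph{Notes on the ``slice rank'' of tensors}, What's new (blog), 2016.

\bibitem{tao} T.~Tao, \emph{A symmetric formulation of the Croot--Lev--Pach--Ellenberg--Gijswijt capset bound}, What's new (blog), 2016.
\end{thebibliography}
\end{document}
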